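\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Unification and admissible rules in Gabbay's and Sacchetti's modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prob}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\KF}{\mathbf{K4}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\wGL}{\mathbf{wGL}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\dia}[1]{\langle #1 \rangle}

\begin{document}
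\maketitle

\begin{abstract}
We prove that Gabbay's logics $\K + \Box p \to \Box^{n+1} p$ and Sacchetti's logics $\K + \Box(\Box^n p \to p) \to \Box p$ have finitary unification and decidable admissibility, even with parameters.
Complete sets of unifiers are effectively constructible, and admissibility without parameters is coNEXP-complete.
We also prove that unification in $\K + \Box^l p \to \Box^m p$ is undecidable whenever $2 \leq l < m$.
Hence, for $1 \leq l < m$, unification and admissibility in this logic are decidable exactly when $l = 1$.
\end{abstract}

\section{Introduction}

Rybakov's theorem \cite{Ryb97} states that admissibility of inference rules is decidable in $\KF$ and in the provability logic $\GL$.
Ghilardi \cite{Ghi00} explained this by a theorem about equations.
A unifier of a formula is a substitution which makes it provable, and in these logics one can compute finitely many unifiers of a given formula of which all the others are instances.
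Je\v{r}\'abek determined the complexity of admissibility \cite{Jer07} and extended Ghilardi's theory to formulas with parameters \cite{Jer15b}.
These results all assume transitivity.

What remains of this theory without transitivity is a long-standing question (see Wolter and Zakharyaschev \cite{WZ08} and Je\v{r}\'abek \cite{Jer15a}).
For the basic logic $\K$ the answer is negative.
Je\v{r}\'abek \cite{Jer15a} proved that its unification type is nullary, and Pawlowski \cite{Paw26} has recently proved that unification in $\K$ is undecidable.
Positive results are known for logics with special frames, such as deterministic or linear frames \cite{BR11,BT16}, and for some logics with projective unification \cite{BG22}.

The most familiar logics between $\K$ and $\KF$ are the logics $\K + \Box^l p \to \Box^m p$ with $1 \leq l < m$.
They are pretransitive, that is, they can express reachability.
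The case $l = 1$ goes back to Gabbay \cite{Gab72}, and for recent work see \cite{Dvo24,KS24}.
The corresponding weakenings of $\GL$ are Sacchetti's logics $\wGL_n = \K + \Box(\Box^n p \to p) \to \Box p$ \cite{Sac01}.
They are provability logics of nonstandard provability predicates \cite{Kur18}, and their proof theory and interpolation are studied in \cite{SS26}.
For these families, the question above takes the following form.

\begin{quotation}
{\small
For which $1 \leq l < m$ are unification and admissibility decidable in $\K + \Box^l p \to \Box^m p$? Do the theorems of Rybakov and Ghilardi hold for Gabbay's and Sacchetti's logics?
}
\end{quotation}

As far as we know, only the transitive cases were settled before.
In this paper, we answer both questions.
The theorems of Rybakov and Ghilardi hold for all of Gabbay's and Sacchetti's logics, with parameters (Theorems \ref{main} and \ref{adm}).
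For $l \geq 2$, unification is undecidable, already for one variable and no parameters (Theorem \ref{undec}).

The positive results come from an idea of Kurahashi and Okawa \cite{KO18}, who solved the particular equations $p \leftrightarrow A(p)$ effectively in $\wGL_n$.
They record the depths of the occurrences of $p$ modulo $n$, and they alternate two transformations, of which one disposes of the residue $0$ and the other shifts the remaining residues.
We record modulo $n$ the depths at which subformulas are \emph{refuted} in a model.
Crossing an edge shifts this record, and a shift does not change its size.
Our first transformation disposes of the points whose contribution at the residue $0$ is already recorded, and our second one then forces the record to grow.
The transformations are substitutions which leave the already correct part of a model unchanged.
Iterating such substitutions under a rank argument is the method of Ghilardi \cite{Ghi00} and Je\v{r}\'abek \cite{Jer15b}.
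The undecidability proof adapts a substitution of Wolter and Zakharyaschev \cite{WZ08}.

\section{Preliminaries}

Formulas are built with $\bot$, $\to$ and $\Box$ from \emph{atoms}, which are divided into \emph{variables} and \emph{parameters}.
The two kinds of atoms behave alike with respect to provability, but a \emph{substitution} replaces only variables.
As in \cite{KO18}, we write $\db{k} A$ for $\Box A \land \cdots \land \Box^k A$, and $\db{k}^+ A$ for $A \land \db{k} A$.
For $n \geq 1$, let
\begin{enumerate}
\item $\KF_n := \K + \Box p \to \Box^{n+1} p$;
\item $\wGL_n := \K + \Box(\Box^n p \to p) \to \Box p$.
\end{enumerate}
Thus $\KF_1 = \KF$ and $\wGL_1 = \GL$.

Let $L$ be a normal logic.
A substitution $\sigma$ is a \emph{unifier} of $A$ in $L$ if $L \vdash \sigma(A)$.
It is an \emph{instance} of $\theta$ if there is a substitution $\upsilon$ such that $L \vdash \sigma(p) \leftrightarrow \upsilon(\theta(p))$ for all variables $p$.
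A set of unifiers of $A$ is \emph{complete} if every unifier of $A$ is an instance of one of its members.
Unification in $L$ is \emph{finitary} if every formula has a finite complete set of unifiers, and some formula needs more than one unifier.
A rule $A / C_1, \ldots, C_m$ is \emph{admissible} if every unifier of $A$ is a unifier of some $C_i$.
If $L$ is consistent, then $A$ has no unifier exactly when $A / \bot$ is admissible.

\begin{theorem}[Rybakov \cite{Ryb97}, Ghilardi \cite{Ghi00}, Je\v{r}\'abek \cite{Jer07}]\label{known}
In $\KF$ and $\GL$, unification is finitary and admissibility is decidable.
Admissibility of rules $A/C$ without parameters is coNEXP-complete in both logics.
\end{theorem}

We use only the coNEXP-hardness from this theorem.

We turn to semantics.
Paths may repeat points.
For a relation $R$, let $R^+(x)$ be the set of points reachable from $x$ by a path of positive length, and let $R^*(x) = R^+(x) \cup \{x\}$.
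For $k \in \Zn$, we write $x R_k y$ if there is a path from $x$ to $y$ of positive length congruent to $k$ modulo $n$.
Clearly $x R_j y R_k z$ implies $x R_{j+k} z$.

An \emph{$n$-frame} is a frame with $R^{n+1} \subseteq R$.
In an $n$-frame, $R_k = R^j$ for the representative $j \in \{1, \ldots, n\}$ of $k$.
We write $\Diamond_k$ for the corresponding operator $\Diamond^j$.
For an arbitrary relation $R$, we call $R_1$ its \emph{$n$-closure}.
Passing to the $n$-closure produces an $n$-frame, preserves acyclicity, and does not change the relations $R_k$.

A \emph{$\KF_n$-model} is a finite Kripke model on an $n$-frame.
A \emph{$\wGL_n$-model} is an acyclic $\KF_n$-model.

\begin{fact}[See \cite{Gab72,Sac01,Kur18,Dvo24}]\label{fmp}
Let $L$ be $\KF_n$ or $\wGL_n$.
Then $L \vdash A$ if and only if $A$ is true at all points of all $L$-models.
\end{fact}

For $\KF_n$ this is Gabbay's theorem.
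We recall the completeness argument for $\wGL_n$.
Its canonical frame is an $n$-frame, since $\wGL_n \vdash \Box p \to \Box^{n+1} p$ \cite[Proposition 3.1]{KO18}.
In the canonical model, a point refuting $\Box B$ has a successor satisfying $\Box^n B \land \neg B$.
Start from a point refuting $A$, and build a tree by repeatedly choosing such successors for the subformulas $\Box B$ of $A$.
On a branch, no $B$ is used at two depths which are congruent modulo $n$, so the tree is finite.
The edges of its $n$-closure are edges of the canonical frame, and so the $n$-closure refutes $A$.

For a model $M$ and a substitution $\sigma$, let $\sigma M$ be the model on the same frame in which an atom $q$ is true where $\sigma(q)$ is true in $M$.
Then $\sigma M, x \models A$ if and only if $M, x \models \sigma(A)$.
Also $\tau(\sigma M) = (\sigma \circ \tau) M$.

\begin{defn}
An \emph{embedding} of $M$ into $N$ is an isomorphism of $M$ onto a generated submodel of $N$.
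A \emph{uniform operator} $f$ assigns to each $L$-model $M$ a model $fM$ which differs from $M$ only in the valuation of variables, in such a way that every embedding of $M$ into $N$ is an embedding of $fM$ into $fN$.
\end{defn}

Every substitution is a uniform operator.
Notice that automorphisms are embeddings.

\section{Basic properties of types modulo $n$}

In Sections 3 to 5, $n \geq 1$ is fixed and $L$ is $\KF_n$ or $\wGL_n$.
We also fix a finite set $\Sigma$ of formulas closed under subformulas.
Let $\B = \{B : \Box B \in \Sigma\}$, and let $\E$ be the set of all sets of parameters in $\Sigma$.
If $X$ is a subset of $\B \times \Zn$ or of $\E \times \Zn$, then its \emph{shift} by $k \in \Zn$ is
\[
 X + k := \{(b, j + k) : (b, j) \in X\}.
\]
The fact that $|X + k| = |X|$ will be essential.

\begin{defn}
A \emph{profile} is a subset of $\B \times \Zn$.
A \emph{type} is a pair $t = (a_t, \rho_t)$ of a set $a_t$ of atoms in $\Sigma$ and a profile $\rho_t$.
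The set of parameters in $a_t$ is the \emph{parameter part} of $t$.
For $C \in \Sigma$, we define $t \models C$ by the Boolean clauses together with the following:
\begin{enumerate}
\item $t \models q$ if and only if $q \in a_t$, for atoms $q$;
\item $t \models \Box B$ if and only if $(B, 1) \notin \rho_t$.
\end{enumerate}
We put $t^* := \rho_t \cup \{(B, 0) : B \in \B,\ t \not\models B\}$.
\end{defn}

\begin{defn}
Let $x$ be a point of an $L$-model $M$.
Its type $\tp_M(x)$ consists of the set of atoms in $\Sigma$ true at $x$ and the profile
\[
 \rho_M(x) := \{(B, k) : M, y \not\models B \text{ for some } y \text{ with } x R_k y\}.
\]
Its parameter part is denoted by $e(x)$.
\end{defn}

This is the information kept in Gabbay's filtration \cite{Gab72}.
We omit the subscript $M$ when it is clear.
For $C \in \Sigma$, we have $x \models C$ if and only if $\tp(x) \models C$.
The set $\tp(x)^*$ records the refutations along all paths from $x$, including the path of length $0$.
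Therefore
\begin{equation}\label{rec}
 \rho(x) = \bigcup_{x R y} (\tp(y)^* + 1).
\end{equation}
The type of a point is determined by the truth values of the atoms in $\Sigma$ and of the formulas $\Diamond_k \neg B$ with $B \in \B$.
So for each set $\W$ of types, we can write down a formula $\pi_\W$ which is true in $L$-models exactly at the points with types in $\W$.

The next lemma is our tool for verifying a guess of types.

\begin{lem}\label{verify}
Let $X$ be a set of points of an $L$-model $N$.
Suppose that a type $t_y$ is given for each $y \in X$, and put $t_y = \tp_N(y)$ for $y \notin X$.
Suppose that for each $y \in X$, the atoms in $\Sigma$ true at $y$ are those of $t_y$, and
\begin{equation}\label{guess}
 \rho_{t_y} = \{(B, k) : t_z \not\models B \text{ for some } z \text{ with } y R_k z\}.
\end{equation}
Then $\tp_N(y) = t_y$ for all $y$.
\end{lem}
\begin{proof}
By induction on $C \in \Sigma$, we have $N, y \models C$ if and only if $t_y \models C$, for all $y$.
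The case $C \equiv \Box B$ with $y \in X$ follows from (\ref{guess}) for $k = 1$, because $R_1 = R$.
Hence the right-hand side of (\ref{guess}) is $\rho_N(y)$.
\end{proof}

Next, we describe the sets of types that arise from substitutions.
A profile is \emph{$\W$-generated} if it is a union, possibly empty, of sets $u^* + k$ with $u \in \W$ and $k \in \Zn$.
A set $\varepsilon \subseteq \E \times \Zn$ is \emph{full} if every residue occurs in it.

\begin{defn}\label{closed}
A set $\W$ of types is \emph{closed} if it satisfies (C1) and, when $L = \KF_n$, also (C2).
\begin{itemize}
\item[(C1)] For all $S \subseteq \W$ and $e \in \E$, some type in $\W$ has parameter part $e$ and profile $\bigcup_{u \in S} (u^* + 1)$.
\item[(C2)] For every $\W$-generated $\gamma$ and every full $\varepsilon$, there are a profile $\rho$ and types $t_{e,k} \in \W$ for $(e, k) \in \varepsilon$ such that
\begin{itemize}
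\item[(a)] $t_{e,k}$ has parameter part $e$ and profile $\rho - k$;
\item[(b)] $\rho = \gamma \cup \{(B, k) : t_{e,k} \not\models B \text{ for some } e \text{ with } (e,k) \in \varepsilon\}$;
\item[(c)] if $\gamma + j = \gamma$ and $\varepsilon + j = \varepsilon$, then $t_{e, k+j} = t_{e,k}$ for all $(e,k) \in \varepsilon$.
\end{itemize}
\end{itemize}
\end{defn}

Closedness is a finite condition, and so it is decidable.

\begin{prop}\label{image}
Let $f$ be a uniform operator, and let $\W_f$ be the set of types of points in the models $fM$, where $M$ ranges over $L$-models.
Then $\W_f$ is closed, and it is the set of types of a single model $fM$.
\end{prop}
\begin{proof}
There are finitely many types.
By taking a disjoint union, we get an $L$-model $M$ such that each $u \in \W_f$ is the type of a point $x_u$ in $fM$.

In each case below, we add new points to $M$, add edges starting at new points, and let $N$ be the $n$-closure of the result.
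Then $M$ is a generated submodel of $N$, so $x_u$ has type $u$ in $fN$.
The relations $R_k$ of $N$ can be computed from the edges present before taking the closure.

(C1) Add one point $x$ at which exactly the atoms in $e$ are true, with edges to $x_u$ for $u \in S$.
Then $N$ is an $L$-model, and the type of $x$ in $fN$ is as required.

(C2) Add the elements of $\varepsilon$ as new points, and let exactly the atoms in $e$ be true at $(e,k)$.
Put an edge from $(e,k)$ to every new point $(e', k+1)$, and to every $x_u$ such that $u^* + k + 1 \subseteq \gamma$.
Let $t_{e,k}$ be the type of $(e,k)$ in $fN$, and define $\rho$ by (b).

We compute the profile of $(e,k)$.
Since $\varepsilon$ is full, $(e,k) R_j (e',k')$ holds exactly when $j = k' - k$.
Thus the new points contribute the pairs $(B, k'-k)$ with $t_{e',k'} \not\models B$.
A path to an old point makes $i \geq 0$ steps among the new points, and then enters some $x_u$ with $u^* + k + i + 1 \subseteq \gamma$.
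All values of $i$ are possible.
Thus the old points contribute the union of the corresponding sets $u^* + i + 1$.
This union is $\gamma - k$, because $\gamma$ is $\W_f$-generated.
We have proved (a).

If $\gamma + j = \gamma$ and $\varepsilon + j = \varepsilon$, then the map which fixes the old points and sends $(e,k)$ to $(e,k+j)$ is an automorphism of $N$.
It is therefore an automorphism of $fN$, and (c) follows.
\end{proof}

Finally, we bound the size of models.

\begin{lem}\label{small}
If $\W$ is the set of types of an $L$-model $M$, then it is the set of types of an $L$-model with $|\W| \leq 2^{(n+1)|\Sigma|}$ points.
\end{lem}
\begin{proof}
Take $\W$ as the set of points, and let the atoms in $a_t$ be true at $t$.
If $L = \KF_n$, put $t R u$ when $u^* + 1 \subseteq \rho_t$.
If $L = \wGL_n$, require in addition $h(u) < h(t)$.
Here $h(t)$ is the least height in $M$ of a point of type $t$, and the height of a point is the length of a longest path from it.

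By induction on $i \geq 1$, a path of length $i$ from $t$ to $u$ gives $u^* + i \subseteq \rho_t$.
Hence we have an $L$-model, and the inclusion $\supseteq$ in (\ref{guess}) holds when each point $t$ is given the type $t$.
We show the other inclusion.
For $\KF_n$, it holds because $\tp_M$ preserves edges by (\ref{rec}).
For $\wGL_n$, we use induction on $h(t)$.
Let $(B,k) \in \rho_t$, and apply (\ref{rec}) to a point of type $t$ and height $h(t)$.
This gives $u$ with $t R u$ and $(B, k-1) \in u^*$.
Either $k = 1$ and $u \not\models B$, or the induction hypothesis applies to $(B,k-1) \in \rho_u$.
Now Lemma \ref{verify} completes the proof.
\end{proof}

\section{Effectively constructible unifiers in $\KF_n$ and $\wGL_n$}

This section is devoted to our first main theorem.

\begin{theorem}\label{main}
For any formula $A$, possibly with parameters, a finite complete set of unifiers of $A$ in $L$ is effectively constructible.
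\end{theorem}

We begin by reducing it to a statement about closed sets of types.

\begin{theorem}\label{proj}
From a closed set $\W$, we can effectively construct a substitution $\theta_\W$ such that
\begin{enumerate}
\item $L \vdash \theta_\W(\pi_\W)$;
\item $L \vdash \db{n}^+ \pi_\W \to (p \leftrightarrow \theta_\W(p))$ for all variables $p$.
\end{enumerate}
\end{theorem}

In Ghilardi's terminology, $\theta_\W$ is a projective unifier of $\pi_\W$.

\begin{lem}\label{reduction}
Theorem \ref{proj} implies Theorem \ref{main}.
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of subformulas of $A$.
Consider the substitutions $\theta_\W$ for the closed sets $\W$ all of whose types satisfy $A$.
There are finitely many of them, and they can be computed.
For each such $\W$, we have $L \vdash \pi_\W \to A$, so $\theta_\W$ is a unifier of $A$.

Let $\sigma$ be any unifier of $A$.
By Proposition \ref{image}, $\W = \W_\sigma$ is closed, and all its types satisfy $A$.
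By Fact \ref{fmp}, $L \vdash \sigma(\db{n}^+ \pi_\W)$.
Applying $\sigma$ to clause 2, we obtain $L \vdash \sigma(p) \leftrightarrow \sigma(\theta_\W(p))$.
Hence $\sigma$ is an instance of $\theta_\W$.
\end{proof}

It remains to prove Theorem \ref{proj}.
Fix a closed set $\W$, and let $G :\equiv \db{n}^+ \pi_\W$.
A point $x$ of an $L$-model is \emph{good} if $x \models G$, that is, if all points of $R^*(x)$ have types in $\W$.
Otherwise it is \emph{bad}.
Successors of good points are good.
Our aim is to make all points good without touching those which are already good.

\begin{defn}
For a point $x$ of an $L$-model $M$, let
\begin{align*}
 \gamma_M(x) & := \{(B,k) : M, y \not\models B \text{ for some good } y \text{ with } x R_k y\},\\
 \varepsilon_M(x) & := \{(e(y), k) : y \text{ is bad and } x R_k y\}.
\end{align*}
The \emph{code} of $x$ is the triple $(e(x), \gamma_M(x), \varepsilon_M(x))$.
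\end{defn}

\begin{lem}\label{shift}
The following hold in every $L$-model.
\begin{enumerate}
\item If $x R_k y$, then $\gamma(y) + k \subseteq \gamma(x)$ and $\varepsilon(y) + k \subseteq \varepsilon(x)$.
If also $x \in R^*(y)$, then both inclusions are equalities.
\item $\gamma(x) = \bigcup \{\tp(y)^* + k : y \text{ is good and } x R_k y\}$.
In particular, $\gamma(x)$ is $\W$-generated.
\item If all points of $R^+(x)$ are good, then $\gamma(x) = \rho(x)$ and $\varepsilon(x) = \emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusions in clause 1 follow by composing paths.
If $x \in R^*(y)$, then they also give $|\gamma(x)| \leq |\gamma(y)|$ and $|\varepsilon(x)| \leq |\varepsilon(y)|$, so they are equalities.
Clause 2 holds because successors of good points are good.
Clause 3 is immediate.
\end{proof}

There are finitely many possible codes.
Each code $c$ is defined by a formula $\delta_c$, which is a Boolean combination of parameters, formulas $\Diamond_k(G \land \neg B)$, and formulas $\Diamond_k(\neg G \land \hat{e})$.
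Here $\hat e$ is the conjunction of literals describing $e \in \E$.
Let $g$ be a function from codes to sets of variables in $\Sigma$.
We define a substitution $\theta_g$ by
\[
 \theta_g(p) :\equiv (G \land p) \lor \Bigl(\neg G \land \bigvee_{c \,:\, p \in g(c)} \delta_c\Bigr)
\]
for the variables $p \in \Sigma$, and $\theta_g(p) :\equiv p$ for the other variables.

At a bad point of $M$ with code $c$, the variables in $\Sigma$ true in $\theta_g M$ are those in $g(c)$.
At good points, the valuation does not change.
Therefore good points keep their types and remain good, and
\begin{equation}\label{mono}
 \gamma_M(x) \subseteq \gamma_{\theta_g M}(x) \quad \text{for all } x.
\end{equation}

We use two substitutions of this form.
The first one deals with points which need not contribute anything new at the residue $0$.

\begin{defn}
A pair $(e, \gamma)$ is \emph{absorbed} if some $t \in \W$ has parameter part $e$ and satisfies $t^* = \rho_t = \gamma$.
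For each absorbed pair, fix such a type $t(e,\gamma)$.
Let $g(e,\gamma,\varepsilon)$ be the set of variables of $t(e,\gamma)$ if $(e,\gamma)$ is absorbed, and $\emptyset$ otherwise.
We put $\alpha := \theta_g$.
A point $x$ is \emph{absorbed} in $M$ if $(e(x), \gamma_M(x))$ is absorbed.
\end{defn}

\begin{lem}\label{alpha}
If all bad points in $R^*(x)$ are absorbed in $M$, then $x$ is good in $\alpha M$.
\end{lem}
\begin{proof}
Let $X$ be the set of bad points in $R^*(x)$, and put $t_y = t(e(y), \gamma_M(y))$ for $y \in X$.
We apply Lemma \ref{verify} to $\alpha M$.
The condition on atoms holds by the definition of $\alpha$.

Let $y \in X$.
The good points of $M$ contribute exactly $\gamma_M(y)$ to the right-hand side of (\ref{guess}).
Suppose $z \in X$, $y R_k z$ and $t_z \not\models B$.
Then $(B,0) \in t_z^* = \gamma_M(z)$, and so $(B,k) \in \gamma_M(y)$ by Lemma \ref{shift}.
Hence the right-hand side is $\gamma_M(y) = \rho_{t_y}$.
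Therefore every point of $R^*(x)$ has a type in $\W$ in $\alpha M$.
\end{proof}

The second substitution deals with the last bad points on paths.
On a cycle, the codes of the points are obtained from one another by shifting, and the choices made for them have to fit together.

\begin{defn}
We put $\beta := \theta_g$ for the following function $g$.
\begin{enumerate}
\item If some type in $\W$ has parameter part $e$ and profile $\gamma$, then $g(e,\gamma,\emptyset)$ is the set of variables of one such type.
\item Suppose $L = \KF_n$.
Simultaneous shifts permute the pairs $(\gamma,\varepsilon)$ with $\gamma$ $\W$-generated and $\varepsilon$ full.
From each orbit choose one pair $(\gamma, \varepsilon)$, and choose $\rho$ and $t_{e,k}$ for it as in (C2).
For $(e,k) \in \varepsilon$, let $g(e, \gamma - k, \varepsilon - k)$ be the set of variables of $t_{e,k}$.
This is well defined by (c).
\item In all other cases, the value of $g$ is $\emptyset$.
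\end{enumerate}
\end{defn}

\begin{lem}\label{beta}
Suppose that $x$ is bad in $M$, and that $x \in R^*(y)$ for every bad $y \in R^*(x)$.
Then $x$ is good in $\beta M$.
\end{lem}
\begin{proof}
First, suppose that $x$ is not on a cycle.
Then all points of $R^+(x)$ are good.
By Lemma \ref{shift}, the code of $x$ is $(e(x), \rho_M(x), \emptyset)$.
By (\ref{rec}) and (C1), some type in $\W$ has parameter part $e(x)$ and profile $\rho_M(x)$.
The profile of $x$ does not change in $\beta M$, so $x$ receives such a type and becomes good.

Next, suppose that $x$ is on a cycle.
Then $L = \KF_n$.
Let $X$ be the set of bad points in $R^*(x)$.
Since a point from which $x$ is reachable is bad, $X$ is the strongly connected component of $x$.
By going around a cycle repeatedly, we see that $\varepsilon_M(x)$ is full and that $y R_0 y$ for all $y \in X$.

Let $(\gamma,\varepsilon)$ be the chosen pair in the orbit of $(\gamma_M(x), \varepsilon_M(x))$, with its $\rho$ and $t_{e,k}$.
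By Lemma \ref{shift}, for each $y \in X$ there is $k_y$ such that
\[
 \gamma_M(y) = \gamma - k_y \quad \text{and} \quad \varepsilon_M(y) = \varepsilon - k_y.
\]
From $y R_0 y$ we get $(e(y), k_y) \in \varepsilon$.
Put $t_y = t_{e(y), k_y}$.
By (c), this type does not depend on the choice of $k_y$.
Its atoms are the atoms in $\Sigma$ true at $y$ in $\beta M$.

We check (\ref{guess}) for $y \in X$.
The good points of $M$ contribute $\gamma - k_y$.
If $z \in X$ and $y R_j z$, then by Lemma \ref{shift} we may take $k_z = k_y + j$, so $t_z = t_{e(z), k_y + j}$.
As $z$ and $j$ vary, the pairs $(e(z), k_y + j)$ range over $\varepsilon_M(y) + k_y = \varepsilon$.
Hence the right-hand side of (\ref{guess}) is
\[
 (\gamma - k_y) \cup \{(B, k - k_y) : (e,k) \in \varepsilon,\ t_{e,k} \not\models B\}.
\]
This is $\rho - k_y$ by (b), and it is the profile of $t_y$ by (a).
By Lemma \ref{verify}, $x$ is good in $\beta M$.
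\end{proof}

We now combine the two substitutions.
Let $r(M)$ be the minimum of $|\gamma_M(x)|$ over the bad points $x$ of $M$, and let $r(M) = \infty$ if there are none.

\begin{lem}\label{progress}
If $r(M) < \infty$, then $r(\beta(\alpha M)) > r(M)$.
\end{lem}
\begin{proof}
Let $M' = \beta(\alpha M)$.
Suppose, towards a contradiction, that $x$ is bad in $M'$ and $|\gamma_{M'}(x)| \leq r(M)$.
Then $x$ is bad in $\alpha M$.
Among the points $y \in R^*(x)$ which are bad in $\alpha M$, choose one with $R^*(y)$ minimal under inclusion.
By Lemma \ref{beta} applied to $\alpha M$, the point $y$ is good in $M'$.
Since $y$ is bad in $\alpha M$, Lemma \ref{alpha} gives a point $z \in R^*(y)$ which is bad and not absorbed in $M$.

The point $z$ is good in $M'$.
Hence $z \neq x$, and $x R_k z$ for some $k$.
Let $t = \tp_{M'}(z) \in \W$.
By (\ref{mono}) and Lemma \ref{shift},
\[
 \gamma_M(z) \subseteq \gamma_{M'}(z) = \rho_t \subseteq t^* \subseteq \gamma_{M'}(x) - k.
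\]
The first set has at least $r(M)$ elements, because $z$ is bad in $M$.
The last set has at most $r(M)$ elements.
Therefore all these sets are equal.
Since $t$ has parameter part $e(z)$, the point $z$ is absorbed in $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Define
\[
 \theta_\W := (\alpha \circ \beta)^{n|\B| + 1}.
\]
The construction is effective, since every choice was made from a finite set.
The finite values of $r$ lie between $0$ and $n|\B|$.
By Lemma \ref{progress}, all points of $\theta_\W M$ are good, for every $L$-model $M$.
The valuation at the good points of $M$ is never changed.
Both clauses now follow from Fact \ref{fmp}.
\end{proof}

This also completes the proof of Theorem \ref{main}.
Example \ref{two} below shows that one unifier is not always enough, so unification in $L$ is finitary.

\section{Admissible rules of $\KF_n$ and $\wGL_n$}

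Theorem \ref{proj} yields a semantical criterion for admissibility.

\begin{prop}\label{crit}
Let $A, C_1, \ldots, C_m \in \Sigma$.
The rule $A / C_1, \ldots, C_m$ is not admissible in $L$ if and only if there is an $L$-model $M$ such that $A$ is true at all points, each $C_i$ is false at some point, and the set of types of $M$ is closed.
\end{prop}
\begin{proof}
$(\Rightarrow)$: Let $\sigma$ be a unifier of $A$ which unifies no $C_i$.
By Proposition \ref{image}, some model $\sigma N$ has the closed set $\W_\sigma$ as its set of types.
By Fact \ref{fmp}, this model is as required.

$(\Leftarrow)$: Let $\W$ be the set of types of $M$.
Then $\theta_\W$ is a unifier of $A$.
All points of $M$ satisfy $\db{n}^+\pi_\W$, so $\theta_\W M = M$.
Hence $\theta_\W$ unifies no $C_i$.
\end{proof}

\begin{theorem}\label{adm}
Admissibility of rules with parameters is decidable in $L$.
Admissibility of rules without parameters is coNEXP-complete.
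\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of subformulas of the rule.
By Lemma \ref{small}, in Proposition \ref{crit} it suffices to consider models with at most $2^{(n+1)|\Sigma|}$ points.
This proves decidability.

Suppose that there are no parameters.
We guess such a model, compute its set $\W$ of types, and check closedness in exponential time as follows.
A profile $\rho$ has the form $\bigcup_{u \in S}(u^*+1)$ exactly when it is the union of the sets $u^* + 1$, $u \in \W$, contained in it.
The $\W$-generated profiles are recognized in the same way.
So both conditions can be checked by running through all profiles.
In (C2) there is only one full $\varepsilon$, and we search through the $|\W|^n$ families of types.
Thus non-admissibility is in NEXP.

For hardness, let $L_1$ be $\KF$ if $L = \KF_n$, and $\GL$ if $L = \wGL_n$.
We reduce admissibility in $L_1$ to admissibility in $L$, and use Theorem \ref{known}.
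Let $A/C$ be a rule without parameters.
By naming boxed subformulas with new variables and adding the defining equivalences to the premise, we may assume that its modal depth is at most $1$.
Let $D^+$ be the result of replacing $\Box$ by $\db{n}$ in $D$.
Then $A^+/C^+$ is computable in polynomial time.

The transitive closure $M^+$ of an $L$-model $M$ is an $L_1$-model, and $M, x \models D^+$ if and only if $M^+, x \models D$.
Also, every $L_1$-model is an $L$-model.
Hence $L_1 \vdash D$ if and only if $L \vdash D^+$.
It follows that if $\sigma$ unifies $A$ but not $C$ in $L_1$, then $p \mapsto \sigma(p)^+$ unifies $A^+$ but not $C^+$ in $L$.

Conversely, suppose that $\tau$ unifies $A^+$ but not $C^+$ in $L$.
Work with types modulo $1$ over the subformulas of $A$ and $C$.
Let $\W$ be the set of types occurring in the models $(\tau M)^+$, where $M$ ranges over $L$-models.
Choose one $M$ such that each $u \in \W$ is the type of a point $x_u$ in $(\tau M)^+$.
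In this model $A$ is true everywhere and $C$ is false somewhere.

Given $S \subseteq \W$, add to $M$ a point $x$ whose set of successors is $\bigcup_{u \in S} R^*(x_u)$.
The result $N$ is an $L$-model, and the type of $x$ in $(\tau N)^+$ witnesses (C1) for $S$.
If $L = \KF_n$, we may also make $x$ reflexive.
Its type then witnesses (C2) for $\gamma = \bigcup_{u \in S} u^*$, and every $\W$-generated profile modulo $1$ has this form.
So $\W$ is closed for $L_1$.
By Proposition \ref{crit} for $n = 1$, the rule $A/C$ is not admissible in $L_1$.
\end{proof}

\section{Undecidability of unification in weaker logics}

In this section, we show that the single box in the antecedent of Gabbay's axiom is essential.

\begin{theorem}\label{undec}
Let $m \geq 2$, and let $L$ be a normal logic with
\[
 \K + \db{m}^+ p \to \Box^{m+1} p \ \subseteq\ L \ \subseteq\ \K + \Box^2 p \to \Box^3 p.
\]
Then it is undecidable whether a formula with one variable and no parameters has a unifier in $L$.
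\end{theorem}

The logic on the left is a Sahlqvist logic.
It is complete for the \emph{$m$-transitive} frames, in which every point of $R^*(x)$ is reachable from $x$ in at most $m$ steps \cite{CZ97}.
We write $\Box^*$ for $\db{m}^+$ and $\Diamond^*$ for its dual.

A \emph{tile system} consists of a set $T = \{1, \ldots, r\}$ and relations $H, V \subseteq T^2$.
A \emph{tiling} is a map $f$ from $\omega^2$ to $T$ such that $f(i,j) \mathrel{H} f(i+1,j)$ and $f(i,j) \mathrel{V} f(i,j+1)$ for all $i, j$.
The existence of a tiling is undecidable \cite{Ber66}.
By taking two copies of each tile, we may assume that $T$ is divided into nonempty parts $T_0$ and $T_1$, that $H$ relates only tiles in different parts, and that $V$ relates only tiles in the same part.

Let $\blacksquare A :\equiv \Box(\Box\Diamond\top \to A)$, and let $\blacklozenge$ be its dual.
For $k \in T$, put
\[
 P_k :\equiv \blacklozenge^k \top \land \blacksquare^{k+1} \bot, \qquad
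 Q_k :\equiv \blacklozenge^{r+1} \top \land \blacklozenge P_k \land \bigwedge_{l \in T \setminus \{k\}} \neg \blacklozenge P_l.
\]
The formulas $Q_k$ contain no atoms and are pairwise inconsistent.
A point satisfying one of them is called a \emph{grid point}.
For $i = 0, 1$, let $U_i :\equiv \bigvee_{k \in T_i} Q_k$, and define
\[
 [h] A :\equiv \bigwedge_{i=0,1} (U_i \to \Box(U_{1-i} \to A)), \qquad
 [v] A :\equiv \bigwedge_{i=0,1} (U_i \to \Box(U_i \to A)).
\]
In any model, these are the boxes of two subrelations $h$ and $v$ of $R$ between grid points.
Finally, let
\begin{align*}
 D & :\equiv (U_0 \lor U_1) \land \Box^* \bigwedge_{k \in T} \Bigl(Q_k \to \dia{h}\top \land \dia{v}\top \land [h] \bigvee_{k H l} Q_l \land [v] \bigvee_{k V l} Q_l\Bigr),\\
 E(p) & :\equiv \dia{v}\dia{h} p \land \neg [h]\dia{v} p,\\
 A_T(p) & :\equiv D \to \Diamond^* E(p).
\end{align*}
The formula $E(p)$ says that $p$ witnesses a failure of commutation.
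Encoding tilings by commutation axioms is standard (see \cite{Spa93}).

\begin{lem}\label{tiling}
If there is a tiling, then $A_T$ has no unifier in $L$.
\end{lem}
\begin{proof}
Let $f$ be a tiling.
Consider the frame with points $\omega^2 \cup \{w_0, \ldots, w_r, u, o\}$ and the following edges:
\begin{enumerate}
\item from $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $w_{f(i,j)}$;
\item from $w_{k+1}$ to $w_k$ for $k < r$;
\item from every point except $o$ to $u$, and from $u$ to every point.
\end{enumerate}
The point $o$ has no successors, and every other point reaches all points in exactly two steps.
Hence the frame validates $\Box^2 p \to \Box^3 p$, and so it validates $L$.

The formula $\Box\Diamond\top$ fails only at $u$, so $\blacksquare$ ignores exactly the edges into $u$.
Therefore $P_k$ holds only at $w_k$, and $\blacklozenge^{r+1}\top$ holds exactly on $\omega^2 \cup \{u\}$.
Since $r \geq 2$, no $Q_k$ holds at $u$.
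Thus $Q_k$ defines $f^{-1}(k)$, and $h$ and $v$ are the steps $(i,j) \mapsto (i+1,j)$ and $(i,j) \mapsto (i,j+1)$.
It follows that $D$ is true at $(0,0)$, while $E(p)$ is false everywhere under every valuation.
So the frame refutes every instance of $A_T$.
\end{proof}

For the converse, we substitute the first formula from a finite list which witnesses a defect.
Wolter and Zakharyaschev \cite{WZ08} did this with the universal modality.
Here the first defect depends on the point, so we move to a part of the model where it is constant.

\begin{lem}\label{notiling}
If there is no tiling, then $A_T$ has a unifier in $L$.
\end{lem}
\begin{proof}
By K\"onig's lemma, there is $d$ such that the square $\{0, \ldots, d\}^2$ cannot be tiled.
Let $B_1, \ldots, B_s$ enumerate the formulas $\dia{h}^i Q_k$ with $i \leq d$ and $k \in T$.
We work in an arbitrary model on an $m$-transitive frame.

\medskip
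\noindent{\bf Claim.} If $x \models D$, then $x \models \Diamond^* E(B_l)$ for some $l$.

\begin{proof}[Proof of Claim]
Suppose not.
By $D$, we can choose grid points $x_{i,j}$ such that $x_{0,0} = x$, $x_{0,j} \mathrel{v} x_{0,j+1}$ and $x_{i,j} \mathrel{h} x_{i+1,j}$.
Let $f(i,j)$ be the $k$ with $x_{i,j} \models Q_k$.
Then $f(i,j) \mathrel{H} f(i+1,j)$.

Let $i \leq d$ and $k = f(i,j+1)$.
Then $x_{0,j} \models \dia{v}\dia{h}^i Q_k$.
If $l < i$ and $x_{l,j} \models \dia{v}\dia{h}^{i-l} Q_k$, then $x_{l+1,j} \models \dia{v}\dia{h}^{i-l-1} Q_k$, because $E(\dia{h}^{i-l-1}Q_k)$ fails at $x_{l,j}$.
Hence $x_{i,j} \models \dia{v} Q_k$, and $D$ gives $f(i,j) \mathrel{V} k$.
Thus $f$ tiles the square, a contradiction.
\end{proof}

Define
\[
 F :\equiv \bigvee_{l=1}^{s} \Bigl(B_l \land \Diamond^* E(B_l) \land \bigwedge_{l' < l} \neg \Diamond^* E(B_{l'})\Bigr).
\]
Let $x \models D$.
Every grid point $y \in R^*(x)$ satisfies $D$, so by the Claim there is a least number $\ell(y)$ with $y \models \Diamond^* E(B_{\ell(y)})$.
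The function $\ell$ does not decrease along $R^*$.
Choose a grid point $y \in R^*(x)$ for which $l = \ell(y)$ is largest.
Then $\ell$ is constant on the grid points of $R^*(y)$, and so $F \leftrightarrow B_l$ is true at all of them.

Some $z \in R^*(y)$ satisfies $E(B_l)$.
The truth of $E(p)$ at $z$ depends only on the values of $p$ at grid points of $R^*(z)$.
Hence $z \models E(F)$ and $x \models \Diamond^* E(F)$.
We have shown that $A_T(F)$ is valid on all $m$-transitive frames, and therefore $L \vdash A_T(F)$.
\end{proof}

Theorem \ref{undec} follows from Lemmas \ref{tiling} and \ref{notiling}.
We can now state the classification.

\begin{cor}
Let $1 \leq l < m$.
Unification in $\K + \Box^l p \to \Box^m p$ is decidable if and only if $l = 1$.
The same holds for admissibility, and both statements hold with or without parameters.
\end{cor}
\begin{proof}
For $l = 1$, the logic is $\KF_{m-1}$, and Theorems \ref{main} and \ref{adm} apply.
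For $l \geq 2$, the logic contains $\db{m-1}^+ p \to \Box^m p$ and is contained in $\K + \Box^2 p \to \Box^3 p$.
So Theorem \ref{undec} applies.
\end{proof}

\section{Examples}

In this section, $L$ is again $\KF_n$ or $\wGL_n$.
The first example is familiar from the transitive case.

\begin{ex}\label{two}
The formula $\Box p \lor \Box \neg p$ has the unifiers $p \mapsto \top$ and $p \mapsto \bot$.
Suppose that both are instances of one unifier $\sigma$.
Then neither $\sigma(p)$ nor $\neg\sigma(p)$ is provable, so some $L$-model has a point satisfying $\sigma(p)$ and a point refuting it.
Add a new point with edges to both, and take the $n$-closure.
The new point refutes $\sigma(\Box p \lor \Box\neg p)$, a contradiction.
\end{ex}

Proposition \ref{image} was proved for all uniform operators.
So an equation has an explicit solution as soon as it can be solved uniformly on finite models.

\begin{ex}
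Consider $p \leftrightarrow A(p)$, where all atoms other than $p$ are regarded as parameters.
Suppose that a uniform operator $f$ makes this formula true in all models $fM$.
Then $\theta_{\W_f}$ is a unifier of it.
Replacing $p$ by $\bot$ in $\theta_{\W_f}(p)$, we obtain a formula $F$, built from the other atoms of $A$, with $L \vdash F \leftrightarrow A(F)$.
\begin{enumerate}
\item Let $L = \wGL_n$, and let all occurrences of $p$ in $A$ lie inside boxes.
By recursion on height, the equation has a unique solution in each $L$-model, and this defines a uniform operator.
We recover the fixed point theorem of \cite{Sac01,KO18}.
\item Let $L = \KF_n$, and let all occurrences of $p$ in $A$ be positive.
In a finite model, the least solution is the union of the sets defined by the iterates $A^k(\bot)$, so it defines a uniform operator.
Hence $A$ has an explicit fixed point in $\KF_n$.
We do not claim that it is the least one.
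For fixed points of positive formulas in transitive logics, see Mardaev \cite{Mar07}.
\end{enumerate}
\end{ex}

The last example concerns the symmetry condition (c), which is vacuous for $n = 1$.

\begin{ex}
Let $L = \KF_2$ and $A :\equiv p \leftrightarrow \neg\Box p$.
Let $\W$ be the set of types occurring in $L$-models in which $A$ is true everywhere.
The constructions in Proposition \ref{image} add either one irreflexive point, or two irreflexive points which see each other.
In both cases, the valuation of $p$ can be extended so that $A$ stays true.
For one point this is clear.
If one of the two points sees an old point refuting $p$, make $p$ true there, and let $A$ determine the value at the other.
Otherwise make $p$ true at exactly one of them.

Thus $\W$ satisfies (C1), and (C2) without (c).
However, $A$ has no unifier, since it is false at a single reflexive point under every valuation.
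So (c) cannot be omitted from Theorem \ref{proj}.
\end{ex}

\section{Future works}

Theorem \ref{undec} does not determine the unification types of the logics it covers.

\begin{prob}
What is the unification type of $\K + \Box^l p \to \Box^m p$ for $2 \leq l < m$?
\end{prob}

Our construction uses the fact that all points of a strongly connected component have shifts of the same record.
It does not apply as it stands to the logics $\K + p \land \Box p \to \Box^{n+1} p$ of \cite{KS24}, or to the more general logics of \cite{Dvo24}.

\begin{prob}
Which of the pretransitive logics in \cite{Dvo24,KS24} have finitary unification and decidable admissibility?
\end{prob}

Finally, our complexity bound is for rules without parameters.

\begin{prob}
What is the complexity of admissibility with parameters in $\KF_n$ and $\wGL_n$ for $n \geq 2$?
\end{prob}

\end{document}
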